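# Sharp relaxation asymptotics for the Glauber–Ising chain with arbitrary random couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S(t)$ be the disorder-averaged spin autocorrelation of the heat-bath Ising chain with i.i.d. couplings. For unbounded couplings, Spohn and Zhizhina proved non-matching upper and lower bounds on $S(t)$ under an exponential moment condition. We determine $\log S(t)$ up to a factor $1+o(1)$ for every coupling distribution. For a broad class of distributions, including all their examples, we determine $S(t)$ itself up to a factor $1+o(1)$. For doubly exponential tails we compute the stretching exponent and the constant, and find a transition from single-bond traps to extended traps.

## 1. The model and previous results

Let $(\omega_j)_{j\in\mathbb Z}$ be i.i.d. with values in $[0,\infty)$. Bond $j$ joins sites $j-1$ and $j$, and the Hamiltonian is $-\sum_j\omega_j\sigma_{j-1}\sigma_j$. Under the almost surely unique Gibbs measure $\mu$, the spins are symmetric and the products $\sigma_{j-1}\sigma_j$ are independent with means $\tanh\omega_j$. The Glauber (heat-bath) generator is

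$$Lf=\sum_x\big(\mu[f\mid\sigma_z,\ z\ne x]-f\big).$$

It is self-adjoint and nonpositive on $L^2(\mu)$, whose inner product and norm we write as $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. With $\mathbb E$ denoting the disorder average, put

$$S(t)=\mathbb E\langle\sigma_0,e^{tL}\sigma_0\rangle .$$

Our results also cover couplings of both signs, since a gauge transformation replaces $\omega_j$ by $|\omega_j|$ without changing $S$.

For bounded couplings there is a spectral gap [2, 3], and the Lifshitz-type corrections to exponential decay were studied in [4, 5]. For unbounded couplings, the best bounds I know of are those of Spohn and Zhizhina [1, Theorem 1]. They assume $\mathbb E\cosh^4\omega_0<\infty$, and their bounds differ already on the logarithmic scale. If $\mathbb P(\omega_0>v)\sim e^{-kv}$ with $k>4$, they obtain, for large $t$,

$$c\,t^{-2k}\le S(t)\le C\,t^{-k/8}. \tag{1}$$

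If $\mathbb P(\omega_0>v)\sim e^{-v^\alpha}$ with $\alpha>1$, they obtain

$$\tfrac12\,4^{-\alpha}-o(1)\le\frac{-\log S(t)}{(\log t)^\alpha}\le4\cdot2^{-\alpha}+o(1). \tag{2}$$

## 2. New results

Write

$$Y_j=\cosh2\omega_j,\qquad s_j=\sinh2\omega_j,\qquad a_j=\tanh\omega_j,\qquad m_x=Y_x+Y_{x+1},$$

$$G_{xz}=G_{zx}=\langle\sigma_x,\sigma_z\rangle=\prod_{x<j\le z}a_j\qquad(x\le z).$$

Let $Y$ have the law of $Y_0$, and put

$$\bar F(y)=\mathbb P(Y>y),\qquad H(y)=-\log\mathbb P(Y\ge y).$$

A sequence $\mathbf y=(y_1,\dots,y_n)\in[1,\infty)^n$, $n\ge0$, describes a free chain on the sites $0,\dots,n$: set $Y_j=y_j$ for $1\le j\le n$ and $Y_0=Y_{n+1}=1$. Let $\tau(\mathbf y)$ be the largest eigenvalue of

$$\Big(\tfrac12\sqrt{m_xm_z}\,G_{xz}\Big)_{0\le x,z\le n}. \tag{3}$$

This is the longest relaxation time of a linear function of the spins of that chain. The entries of (3) are nonnegative and nondecreasing in each $y_j$, so $\tau$ is nondecreasing in each $y_j$. For one bond, $\tau(y_1)=(1+e^{2\omega_1})/2\ge y_1$.

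Put $\mathcal H(\mathbf y)=\sum_jH(y_j)$ and define

$$\Lambda(t)=\inf_{n,\,\mathbf y}\Big\{\frac t{\tau(\mathbf y)}+\mathcal H(\mathbf y)\Big\},\qquad
\Phi(t)=\inf_{n\in\{1,2,\dots\},\ y\ge n}\Big\{\frac t{ny}+nH(y)\Big\}.$$

**Theorem 1 (every distribution).** For every law of $\omega_0$ and every $\varepsilon\in(0,1)$ there is $C<\infty$ such that, for all $t>0$,

$$C^{-1}e^{-(1+\varepsilon)\Lambda(t)}\le S(t)\le Ce^{-(1-\varepsilon)\Lambda(t)}. \tag{4}$$

Moreover $\frac1{12}\Phi\le\Lambda\le3\Phi$ and $\Phi(t)\to\infty$. In particular, $-\log S(t)\sim\Lambda(t)$ as $t\to\infty$.

Recall that $Y$ is *subexponential* if $\mathbb P(Y_1+Y_2>u)\sim2\bar F(u)$.

**Theorem 2 (exact asymptotics).** Suppose that $\omega_0$ is unbounded and that one of the following holds:

- **(a)** $Y$ is subexponential, and $\limsup_{u\to\infty}\bar F(wu)/\bar F(u)<1$ for some $w>1$;
- **(b)** $\bar F$ is slowly varying.

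Then

$$S(t)\sim K\,\mathbb E\exp\Big(-\frac t{\cosh2\omega_0}\Big),\qquad K=\frac2{\mathbb E[\cosh^{-2}\omega_0]}. \tag{5}$$

These hypotheses cover all regularly varying tails of $Y$, tails of lognormal type, and Weibull tails of index less than one. In particular they cover Gaussian couplings. Some special cases are as follows.

| $\mathbb P(\omega_0>v)\sim$ | Previous result | Consequence of (5) |
|---|---|---|
| $c\,e^{-kv}$, $k>0$ | (1), for $k>4$ | $S(t)\sim Kc\,\Gamma(1+k/2)\,(2t)^{-k/2}$ |
| $e^{-v^\alpha}$, $\alpha>1$ | (2) | $-\log S(t)\sim2^{-\alpha}(\log t)^\alpha$ |
| $c\,v^{-\alpha}$, $\alpha>0$ | not covered | $S(t)\sim Kc\,(\frac12\log t)^{-\alpha}$ |

For lighter tails the single-bond formula (5) fails.

**Theorem 3 (doubly exponential tails).** Suppose $H(y)\sim by^\gamma$ with $b,\gamma>0$. For $\gamma\le1$ put $p=\gamma$ and $\kappa=1$. For $\gamma>1$ put

$$p=\frac{\gamma+1}2,\qquad \nu=p-1,\qquad B=\int_{-\pi/2}^{\pi/2}\cos^\gamma v\,dv,\qquad\kappa=\Big(\frac p2\Big)^p\nu^{-\nu}B.$$

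Then

$$-\log S(t)\sim(1+p)\,(b\kappa)^{1/(1+p)}\,(t/p)^{p/(1+p)}.$$

The stretching exponent is therefore $\gamma/(\gamma+1)$ for $\gamma\le1$ and $(\gamma+1)/(\gamma+3)$ for $\gamma\ge1$. For $\gamma\le1$, a single bond is asymptotically optimal in $\Lambda$. For $\gamma>1$, the optimum is approached by long blocks on which $y_j$ follows an arch of a cosine.

**Ideas taken from elsewhere.** The invariance of linear functions of the spins is due to Glauber [6]. The symmetric form in terms of $\cosh2\omega_j$ and $\sinh2\omega_j$, and monotonicity in the couplings, appear in Nacu [7]. Monthus and Garel [8] computed low-temperature relaxation times of finite chains, including the one-bond value above. Lower bounds from rare regions are classical; see [9]. Lemma 3 is a cutoff argument of Agmon type [10]. The constant $\kappa$ comes from the extremal problem of Sz.-Nagy [11] and Keller [12].

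## 3. Preliminaries

Constants $c,C$ may depend on the law and on fixed auxiliary parameters, but not on $t$ or $u$.

### 3.1 A subsolution built from the spectral projection

For $u>0$ define

$$\Pi_u=\mathbf 1_{[0,1/u)}(-L),\qquad\phi_u(x)=\|\Pi_u\sigma_x\|\in[0,1].$$

By the spectral theorem,

$$S(t)=\int_0^\infty e^{-v}\,\mathbb E\big[\phi_{t/v}(0)^2\big]\,dv. \tag{6}$$

Let $A$ be the symmetric difference operator

$$(Af)(x)=m_xf(x)-s_xf(x-1)-s_{x+1}f(x+1).$$

**Lemma 1.** We have

$$(A\sigma)(x)=-m_xL\sigma_x,\qquad(AG_{\cdot z})(x)=m_x\langle\sigma_z,-L\sigma_x\rangle=2\delta_{xz}, \tag{7}$$

$$(A\phi_u)(x)\le m_x\phi_u(x)/u. \tag{8}$$

*Proof.* The conditional mean of $\sigma_x$ given the other spins is

$$\tanh(\omega_x\sigma_{x-1}+\omega_{x+1}\sigma_{x+1})=\frac{s_x\sigma_{x-1}+s_{x+1}\sigma_{x+1}}{m_x}.$$

This gives the first identity. Since $-L\sigma_x$ is $\sigma_x$ minus its conditional mean, it is orthogonal to $\sigma_z$ for $z\ne x$. For $z=x$, the relation $s_ja_j=Y_j-1$ gives $m_x-s_xa_x-s_{x+1}a_{x+1}=2$.

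For (8), apply $\Pi_u$ to

$$m_x\sigma_x=s_x\sigma_{x-1}+s_{x+1}\sigma_{x+1}-m_xL\sigma_x,$$

take norms, and use $\|\Pi_uL\sigma_x\|\le\phi_u(x)/u$. ∎

**Lemma 2.** For every $n\ge0$ and $\mathbf y\in[1,\infty)^n$,

$$(n+1)S(t)\ge\mathbb E\,e^{-t/\tau(Y_1,\dots,Y_n)}\ge e^{-t/\tau(\mathbf y)-\mathcal H(\mathbf y)}.$$

*Proof.* Form the matrix (3) from the actual values $Y_0,\dots,Y_{n+1}$. Its largest eigenvalue $\tau'$ is at least $\tau(Y_1,\dots,Y_n)$ and has a nonnegative unit eigenvector $v$. Put $w_x=\sqrt{m_x/2}\,v_x$ and $\psi=\sum_{x=0}^nw_x\sigma_x$.

Then $\sum_xw_x^2\le\|\psi\|^2=\tau'$, and (7) gives $\langle\psi,-L\psi\rangle=1$. By the Jensen and Cauchy–Schwarz inequalities,

$$\tau'e^{-t/\tau'}\le\|e^{tL/2}\psi\|^2\le\tau'\sum_{x=0}^n\|e^{tL/2}\sigma_x\|^2 .$$

Divide by $\tau'$ and average. For the second inequality, restrict to the event that $Y_j\ge y_j$ for all $1\le j\le n$. ∎

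### 3.2 Weak bonds

Given $y_*>1$ with $\mathbb P(Y\le y_*)>0$, call bond $j$ *weak* if $Y_j\le y_*$. A weak bond has $a_j\le e^{-d_*}$, where $d_*=\operatorname{arcoth}y_*>0$. Let $\mathcal F$ be the $\sigma$-field generated by the set of weak bonds.

Except with probability $e^{-ck}$, at least $\frac k2\mathbb P(Y\le y_*)$ of any $k$ given bonds are weak. Hence there are a constant $\theta\in(0,1)$ and an $\mathcal F$-measurable integer $N\ge1$, with some finite exponential moment, such that

$$G_{0x}\le\theta^{4|x|}\qquad\text{for }|x|\ge N. \tag{9}$$

In particular, for each $\delta>0$ the sum $\sum_xG_{0x}^\delta\le C_\delta N$ has all moments.

### 3.3 The chain as a string

Put $d_j=-\log a_j$, so that $Y_j=\coth d_j$ and $s_j=1/\sinh d_j$. Place site $x$ at the point $r_x$, where $r_0=0$ and $r_j-r_{j-1}=d_j$. Sites separated from $0$ by a zero coupling lie at infinity and are discarded. For the remaining sites, $G_{xz}=e^{-|r_x-r_z|}$. The measure

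$$\mathfrak m=\sum_xm_x\delta_{r_x}$$

is almost surely locally finite.

For $f\in H^1(\mathbb R)$ and a measure $\mathfrak n$ consisting of finitely many atoms, set

$$Q(f)=\int(f'^2+f^2),\qquad\mathcal T(\mathfrak n)=\sup_{f\ne0}\frac{\int f^2\,d\mathfrak n}{Q(f)}.$$

The reproducing kernel of $Q$ is $\frac12e^{-|r-r'|}$. Therefore

$$2f(r)^2\le Q(f). \tag{10}$$

For the same reason, if $J$ is a bounded interval, then $\mathcal T(\mathfrak m|_J)$ is the largest eigenvalue of the matrix $(\frac12\sqrt{m_xm_z}\,G_{xz})_{r_x,r_z\in J}$.

A finite chain with all $y_j>1$ similarly defines a measure $\mathfrak m_{\mathbf y}$, and $\tau(\mathbf y)=\mathcal T(\mathfrak m_{\mathbf y})$. If some $y_j=1$, then (3) is block diagonal, and $\tau(\mathbf y)$ is the maximum of $\tau$ over the resulting pieces.

Extend $\phi_u$ from the points $r_x$ to a continuous function on $\mathbb R$ by solving $\phi''=\phi$ on each complementary interval. On an unbounded interval take the decaying solution. The extension takes values in $[0,1]$. Its one-sided derivatives are

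$$\phi'(r_x+)=s_{x+1}\phi_u(x+1)-Y_{x+1}\phi_u(x),\qquad\phi'(r_x-)=Y_x\phi_u(x)-s_x\phi_u(x-1).$$

Thus (8) says that, in the sense of distributions,

$$-\phi''+\phi\le u^{-1}\phi\,\mathfrak m. \tag{11}$$

Fix $\varepsilon\in(0,1)$ and put $\ell=2/\varepsilon$. Call $r\in\mathbb R$ *bad* if

$$\mathcal T(\mathfrak m|_{[r-\ell,r+\ell]})>(1-\varepsilon)u.$$

The next lemma applies to finite and infinite chains alike.

**Lemma 3.** Let $\phi\ge0$ be locally Lipschitz and satisfy (11). If $r$ is not bad, then

$$\phi(r)^2\le\tfrac12\max_{[r-\ell,r+\ell]}\phi^2.$$

*Proof.* Let $\eta=(1-|\cdot-r|/\ell)_+$. Testing (11) against $\eta^2\phi$ gives

$$Q(\eta\phi)-\int\eta'^2\phi^2\le u^{-1}\int(\eta\phi)^2\,d\mathfrak m\le(1-\varepsilon)Q(\eta\phi).$$

By (10), it follows that $2\varepsilon\phi(r)^2\le\varepsilon Q(\eta\phi)\le\frac2\ell\max_{[r-\ell,r+\ell]}\phi^2$. ∎

## 4. Proof of the variational bounds (4)

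Let $\beta=1-\varepsilon/2$. For every law, $\mathbb P(H(Y)>h)\le e^{-h}$, so $\mathbb Ee^{\beta H(Y)}<\infty$. Choose $y_*$ so large that

$$\mathbb E[e^{\beta H(Y)};Y>y_*]<1\qquad\text{and}\qquad H(y_*)\ge1.$$

**Upper bound.** Fix an integer $q$ with $qd_*>2\ell$. Let $\mathbf Y^x$ be the block of values $Y_j$ from the $q$-th weak bond to the left of site $x$ to the $q$-th weak bond to its right, both included.

If $r$ is bad, then $[r-\ell,r+\ell]$ contains some $r_x$. All sites in this interval lie within distance $2\ell$ of $r_x$, so they are interior sites of the block $\mathbf Y^x$. Comparison with a principal submatrix gives $\tau(\mathbf Y^x)>(1-\varepsilon)u$.

Let $k\ge0$ be the smallest integer such that $[-k\ell,k\ell]$ contains a bad point. Applying Lemma 3 $k$ times gives $\phi_u(0)^2\le2^{-k}$. If there is no bad point, it gives $\phi_u(0)=0$. The site $x$ associated with a bad point of $[-k\ell,k\ell]$ has $|r_x|\le(k+1)\ell$. Hence $2^{-k}\le2G_{0x}^\delta$, where $\delta=(\log2)/\ell$. We conclude that

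$$\phi_u(0)^2\le2\sum_xG_{0x}^\delta\,\mathbf 1\{\tau(\mathbf Y^x)>(1-\varepsilon)u\}.$$

Put $\chi=\sum_xG_{0x}^\delta$. Insert the last bound into (6), and shift the disorder by $x$ in the $x$-th term. Since $t/\tau(\mathbf Y^0)\ge\Lambda(t)-\mathcal H(\mathbf Y^0)$, we obtain

$$S(t)\le2\,\mathbb E\big[\chi\,e^{-(1-\varepsilon)t/\tau(\mathbf Y^0)}\big]\le2e^{-(1-\varepsilon)\Lambda(t)}\,\mathbb E\big[\chi\,e^{(1-\varepsilon)\mathcal H(\mathbf Y^0)}\big].$$

Read outwards from $0$, the block $\mathbf Y^0$ consists of $2q$ independent runs, each ending at its first weak bond. Thus

$$\mathbb Ee^{\beta\mathcal H(\mathbf Y^0)}=\left(\frac{\mathbb E[e^{\beta H(Y)};Y\le y_*]}{1-\mathbb E[e^{\beta H(Y)};Y>y_*]}\right)^{2q}<\infty.$$

Since $\beta>1-\varepsilon$ and $\chi$ has all moments, Hölder's inequality proves the upper bound.

**Lower bound.** We need to control the factor $n+1$ in Lemma 2. Take any $\mathbf y$ with $\mathcal H(\mathbf y)<\infty$. By passing to a piece with the same $\tau$, we may assume that all $y_j>1$.

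Let $v$ be the Perron eigenvector of (3). The positive function

$$\phi=\sum_z\sqrt{m_z}\,v_z\,e^{-|\cdot-r_z|}$$

satisfies (11) with equality, for $\mathfrak m=\mathfrak m_{\mathbf y}$ and $u=\tau(\mathbf y)$. By Lemma 3, a point $r$ where $\phi$ attains its maximum is bad.

Let $\mathbf y'$ consist of the bonds of $\mathbf y$ having an endpoint in $[r-\ell,r+\ell]$. Then $\tau(\mathbf y')>(1-\varepsilon)\tau(\mathbf y)$. The block $\mathbf y'$ has at most $2+2\ell/d_*$ weak bonds and at most $\mathcal H(\mathbf y)$ other bonds. Lemma 2, applied to $\mathbf y'$, gives

$$S(t)\ge\frac{\exp\big(-\frac t{(1-\varepsilon)\tau(\mathbf y)}-\mathcal H(\mathbf y)\big)}{3+2\ell/d_*+\mathcal H(\mathbf y)}\ge c\exp\Big(-\frac{t/\tau(\mathbf y)+\mathcal H(\mathbf y)}{1-\varepsilon}\Big),$$

where $c$ does not depend on $\mathbf y$. Optimizing over $\mathbf y$ and renaming $\varepsilon$ proves (4). ∎

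## 5. Evaluation of the variational formula

**Lemma 4.** For every $\mathbf y$ and every $w\ge1$,

$$\tau(\mathbf y)\le3w^2+\sum_{y_j>w}y_j. \tag{12}$$

If $\gamma>1$, with $p,\kappa$ as in Theorem 3 and $\Sigma=\sum_{y_j>w}y_j^\gamma$, then also

$$\tau(\mathbf y)\le3w^2+\Sigma^{1/\gamma}+(\Sigma/\kappa)^{1/p}. \tag{13}$$

*Proof.* We may assume that all $y_j>1$. We have

$$\int f^2\,d\mathfrak m_{\mathbf y}=f(r_0)^2+f(r_n)^2+\sum_{j=1}^ny_j\big(f(r_{j-1})^2+f(r_j)^2\big).$$

Let $J_j=[r_{j-1},r_j]$ and $Q_j=\int_{J_j}(f'^2+f^2)$. Integrate $(hf^2)'$ over $J_j$, where $h$ increases linearly from $-1$ to $1$. This gives

$$f(r_{j-1})^2+f(r_j)^2\le\frac2{d_j}\int_{J_j}f^2+Q_j. \tag{14}$$

Since $1/d_j\le\coth d_j=y_j$, a bond with $y_j\le w$ contributes at most $3w^2Q_j$. The two end terms are bounded by the integrals of $f'^2+f^2$ over the two outer half-lines. Together these terms contribute at most $3w^2Q(f)$. By (10), each remaining bond contributes at most $y_jQ(f)$. This proves (12).

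For (13) we use Sz.-Nagy's sharp inequality

$$Q(f)\ge2\kappa^{1/p}\|f^2\|_{L^{p/\nu}}. \tag{15}$$

To prove it, normalize $\max|f|=1$ and put $X=\int|f|^{2+2/\nu}$. Then

$$Q(f)-X\ge2\int|f'||f|\sqrt{1-|f|^{2/\nu}}\ge4\int_0^1v\sqrt{1-v^{2/\nu}}\,dv=B.$$

The last equality follows by substituting $v=\cos^\nu\vartheta$ and integrating by parts. The weighted arithmetic–geometric mean inequality gives $X+B\ge p(X/\nu)^{\nu/p}B^{1/p}$, which proves (15).

Now let $V=y_j/d_j$ on each $J_j$ with $y_j>w$, and let $V=0$ elsewhere. Then

$$\int V^p=\sum_{y_j>w}y_j^pd_j^{1-p}\le\Sigma.$$

By (14), the bonds with $y_j>w$ contribute at most $2\int Vf^2+\Sigma^{1/\gamma}Q(f)$. Hölder's inequality and (15) give $2\int Vf^2\le(\Sigma/\kappa)^{1/p}Q(f)$. ∎

### End of the proof of Theorem 1

A block of $n\le y$ bonds of equal value $y$ has $\tau\ge ny/3$. This is clear for $n=1$. For $n\ge2$ we have $G_{xz}\ge\exp(-y\operatorname{arcoth}y)\ge1/3$, and it suffices to test (3) on the vector $(\sqrt{m_x})$. Hence $\Lambda\le3\Phi$.

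Conversely, take $\mathbf y$ with $\mathcal H(\mathbf y)<\infty$, and write $\tau=\tau(\mathbf y)$. If $\tau<6$, the choice $n=y=1$ gives $\Phi(t)\le t\le6t/\tau$.

If $\tau\ge6$, then (12) with $w=\sqrt{\tau/6}$ gives $M:=\sum_{y_j>w}y_j\ge\tau/2$. Among the entries $y_j>w$, let $y$ minimize $H(y)/y$. Put $n=\lfloor\min(M/y,\,y)\rfloor\ge1$. Then

$$nH(y)\le M\,\frac{H(y)}y\le\mathcal H(\mathbf y),\qquad ny\ge\tfrac12\min(M,y^2)\ge\frac\tau{12}.$$

Hence $\Phi\le12\Lambda$.

Finally, distinguishing $ny\le\sqrt t$ from $ny>\sqrt t$ gives $\Phi(t)\ge\min\{\sqrt t,\,H(t^{1/4})\}\to\infty$. ∎

### Proof of Theorem 3

Put $I(u)=\inf\{\mathcal H(\mathbf y):\tau(\mathbf y)\ge u\}$, so that $\Lambda(t)=\inf_{u>0}\{t/u+I(u)\}$. It suffices to prove

$$I(u)\sim b\kappa u^p. \tag{16}$$

Indeed, bounded values of $u$ cost at least a constant times $t$ and can be ignored. So (16) implies $\Lambda(t)\sim\min_u\{t/u+b\kappa u^p\}$, which is the stated expression, and Theorem 1 applies.

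*Lower bound in (16).* Let $\tau(\mathbf y)\ge u$, $w=u^{1/4}$ and $\Sigma=\sum_{y_j>w}y_j^\gamma$. Uniformly in $\mathbf y$, we have $\mathcal H(\mathbf y)\ge(1-o(1))b\Sigma$.

If $\gamma\le1$, then (12) and subadditivity give $\Sigma\ge(u-3\sqrt u)^\gamma$.

If $\gamma>1$, then either $\Sigma\ge\kappa u^p$, or $\Sigma^{1/\gamma}=o(u)$ because $p<\gamma$. In the latter case (13) gives $\Sigma\ge(1-o(1))\kappa u^p$.

*Upper bound in (16).* For $\gamma\le1$, take a single bond of value $u$.

For $\gamma>1$, fix $\vartheta\in(0,\pi/2)$. For large $h$ take

$$y_j=h\cos\frac j{\nu h},\qquad|j|\le\vartheta\nu h.$$

Then $d_j=1/y_j+O(h^{-3})$. With $r_0=0$ it follows that, uniformly in $x$,

$$r_x=\nu\int_0^{x/(\nu h)}\frac{dv}{\cos v}+O(1/h),\qquad\operatorname{sech}\frac{r_x}\nu=\cos\frac x{\nu h}+O(1/h).$$

Use the test function $f(r)=\operatorname{sech}^\nu(r/\nu)$. It satisfies $f'^2=f^2(1-f^{2/\nu})$. In the notation of the proof of (15), it has $X=\nu B$ and $Q(f)=X+B=pB$.

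With $B_\vartheta=\int_{-\vartheta}^\vartheta\cos^\gamma v\,dv$, Riemann sums give

$$\tau(\mathbf y)\ge(1+o(1))\frac{2\nu h^2B_\vartheta}{pB},\qquad\mathcal H(\mathbf y)\sim b\,\nu h^{2p}B_\vartheta .$$

Therefore

$$\limsup_{u\to\infty}\frac{I(u)}{u^p}\le b\,\nu B_\vartheta\Big(\frac{pB}{2\nu B_\vartheta}\Big)^p.$$

The right side tends to $b\kappa$ as $\vartheta\uparrow\pi/2$. ∎

## 6. Proof of Theorem 2

We prove the spectral statement

$$\mathbb E\,\phi_u(0)^2\sim K\bar F(u)\qquad(u\to\infty). \tag{17}$$

This implies (5), by comparing (6) with

$$\mathbb Ee^{-t/Y}=\int_0^\infty e^{-v}\bar F(t/v)\,dv.$$

Indeed, for fixed $u_0$ the range $t/v\le u_0$ contributes at most $e^{-t/u_0}$ to either integral. This is negligible, because $\mathbb Ee^{-t/Y}\ge\bar F(2u_0)e^{-t/(2u_0)}$.

Write $\Pi=\Pi_u$ and $\phi=\phi_u$, now regarded only as a function on $\mathbb Z$. Let $x_j$ be the endpoint of bond $j$ nearest to $0$, and put $g_j=G_{0x_j}$. The variable $g_j$ is independent of $Y_j$. Since $|x_j|$ takes each value $0,1,2,\dots$ twice,

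$$\sum_j\mathbb Eg_j^2=\frac2{1-\mathbb Ea_0^2}=K.$$

Let

$$\mathcal B_n=\{j:|x_j|<n\},\qquad\Omega_n=\{Y_j\le u\text{ for all }j\in\mathcal B_n\}.$$

For fixed $n$, inclusion–exclusion gives

$$\mathbb E[\phi(0)^2;\Omega_n^c]=\bar F(u)\sum_{j\in\mathcal B_n}\mathbb E[\phi(0)^2\mid Y_j>u]+O(\bar F(u)^2). \tag{18}$$

### 6.1 Case (b)

**Lower bound.** By the spectral theorem and (7),

$$\|(1-\Pi)\sigma_x\|^2\le u\langle\sigma_x,-L\sigma_x\rangle=2u/m_x.$$

Hence

$$\phi(0)\ge\langle\Pi\sigma_0,\sigma_{x_j}\rangle\ge g_j-\sqrt{2u/Y_j}.$$

By slow variation, $Y_j/u\to\infty$ in probability conditionally on $Y_j>u$. Using (18) and letting $n\to\infty$ gives the lower bound in (17).

**Upper bound.** Put $\zeta_j=\min(1,Y_j/u)$. We claim that

$$\phi(0)\le\sum_jg_j\zeta_j. \tag{19}$$

Let $x_-\le0\le x_+$ be the near endpoints of the first bonds with $Y_j>u$ on the two sides of $0$. If either endpoint is $0$, the claim is trivial. Otherwise set

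$$\psi(x)=G_{xx_-}+G_{xx_+}+\frac1{2u}\sum_{x_-<z<x_+}m_zG_{xz}.$$

Then $\psi\ge1\ge\phi$ at $x_\pm$. Strictly between these sites, Lemma 1 gives $A\psi=m/u\ge A\phi$. Since $m_x>s_x+s_{x+1}$, the difference $\phi-\psi$ cannot have a positive interior maximum. Hence $\phi(0)\le\psi(0)$, and regrouping the sum by bonds gives (19).

By Karamata's theorem, for $k=1,2$,

$$\mathbb E\zeta_j^k=ku^{-k}\int_0^uv^{k-1}\bar F(v)\,dv\sim\bar F(u).$$

For $i\ne j$ with $|x_i|\le|x_j|$, bound $g_i$ by $1$ and drop the factor $a_i$ from $g_j$ if it occurs. Independence then gives

$$\mathbb E[g_ig_j\zeta_i\zeta_j]\le(\mathbb Ea_0)^{|x_j|-1}(\mathbb E\zeta_0)^2 .$$

These cross terms sum to $O(\bar F(u)^2)$. Squaring (19) and averaging yields $\mathbb E\phi(0)^2\le(K+o(1))\bar F(u)$. This proves (17) in case (b).

### 6.2 Case (a)

We use the following standard facts about subexponential laws [13, Chapter 3].

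- **(S1)** For fixed $c$ and $k$, we have $\bar F(u+c)\sim\bar F(u)$ and $\mathbb P(Y_1+\dots+Y_k>u)\sim k\bar F(u)$.
- **(S2)** (Kesten's bound.) For each $\eta>0$ there is $C$ such that $\mathbb P(Y_1+\dots+Y_k>u)\le Ce^{\eta k}\bar F(u)$ for all $k$ and $u$.
- **(S3)** A law whose tail is asymptotic to a positive multiple of $\bar F$ is subexponential.

Iterating the second condition in (a) gives $\delta>0$ such that

$$\bar F(wv)\le Cw^{-\delta}\bar F(v)\qquad(w,v\ge1). \tag{20}$$

By Borel–Cantelli, $Y_j$ therefore grows at most polynomially in $|j|$, almost surely. In view of (9), the series

$$\xi_x=\frac12\sum_zG_{xz}m_z\sigma_z=\frac12\sum_iY_i\,(G_{x,i-1}\sigma_{i-1}+G_{xi}\sigma_i)$$

converges absolutely. Since $L$ is closed and $\|L\sigma_z\|\le1$, the identities (7) and the symmetry of $A$ give $-L\xi_x=\sigma_x$.

Whenever $-L\xi=f$, the spectral theorem gives

$$u\|\Pi f\|\le\|\Pi\xi\|,\qquad\|(1-\Pi)\xi\|\le u\|(1-\Pi)f\|. \tag{21}$$

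**Step 1: the contribution of one large bond.** We show that, for fixed $j$,

$$\mathbb E[\phi(0)^2\mid Y_j>u]\to\mathbb Eg_j^2. \tag{22}$$

By symmetry take $j\ge1$, and put $x=x_j=j-1$. Let

$$f=\tfrac12(\sigma_x+\sigma_{x+1}),\qquad\xi=\tfrac12(\xi_x+\xi_{x+1}).$$

The term $i=j$ in $\xi$ equals $\frac12Y_j(1+a_j)f$. Since $Y_j(1-a_j)\le1$,

$$\|\xi-Y_jf\|\le Z:=\frac12+\sum_{i\ne j}Y_i\prod_{k\text{ strictly between }i\text{ and }j}a_k .$$

The variable $Z$ is almost surely finite and independent of $Y_j$. On $\{Y_j>u\}$, the second inequality in (21) gives

$$\|(1-\Pi)f\|\le\frac Z{Y_j-u}.$$

On this event we also have $\|\sigma_x-f\|^2=(1-a_j)/2\le1/u$.

Next, $\sigma_0-g_j\sigma_x=-L(\xi_0-g_j\xi_x)$. The coefficient $G_{0z}-g_jG_{xz}$ vanishes for $z\ge x$ and lies in $[0,G_{0z}]$ for $z<x$. The first inequality in (21) gives

$$\|\Pi(\sigma_0-g_j\sigma_x)\|\le\frac{Z'}u,\qquad Z'=\frac12\sum_{z<x}m_zG_{0z}.$$

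The variable $Z'$ is also almost surely finite and independent of $Y_j$. Altogether, on $\{Y_j>u\}$,

$$|\phi(0)-g_j|\le\frac{Z'}u+\frac Z{Y_j-u}+u^{-1/2}.$$

By (S1), $Y_j-u\to\infty$ in probability conditionally on $Y_j>u$. Since $\phi(0)$ and $g_j$ lie in $[0,1]$, this proves (22).

By (18) and (22), it remains to prove

$$\lim_{n\to\infty}\limsup_{u\to\infty}\frac{\mathbb E[\phi(0)^2;\Omega_{2n}]}{\bar F(u)}=0. \tag{23}$$

**Step 2: a weighted maximum principle.** Put $W_x=\frac12\sum_zG_{xz}^{1/2}m_z$. We claim that

$$\phi(0)^2\le\sum_xG_{0x}\mathbf 1\{W_x\ge u\}. \tag{24}$$

Suppose $\phi(0)>0$. The function $G_{0x}^{1/2}\phi(x)$ tends to zero at infinity, so it attains a positive maximum at some site $x$. Since $G_{0z}\ge G_{0x}G_{xz}$, we have $G_{xz}^{1/2}\phi(z)\le\phi(x)$ for every $z$. By (21),

$$u\phi(x)\le\|\Pi\xi_x\|\le\frac12\sum_zG_{xz}m_z\phi(z)\le W_x\phi(x).$$

Thus $W_x\ge u$. Also $\phi(0)^2\le G_{0x}\phi(x)^2\le G_{0x}$. This proves (24).

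Multiply (24) by $\mathbf 1_{\Omega_{2n}}$, average, and shift the disorder by $x$ in the $x$-th term. For $|x|\le n$, the shifted event $\Omega_{2n}$ is contained in $\Omega_n$. Splitting according to whether $N>n$, and using (9), we obtain

$$\begin{aligned}\mathbb E[\phi(0)^2;\Omega_{2n}]\le{}&C\,\mathbb E[N;\,W_0\ge u,\ N>n]+C\theta^{4n}\,\mathbb P(W_0\ge u)\\&+C\,\mathbb E[N;\,W_0\ge u,\ \Omega_n,\ N\le n],\end{aligned} \tag{25}$$

with $C$ independent of $n$.

**Step 3: the tail of $W_0$.** Enlarge $N$ by a constant so that $2\theta^N/(1-\theta)\le1$. Regrouping by bonds gives $W_0\le\sum_jg_j^{1/2}Y_j$. Hence, for $n\ge N$, (9) gives

$$W_0\le U_n+V_n,\qquad U_n=\sum_{j\in\mathcal B_n}Y_j,\qquad V_n=\sup_{j\notin\mathcal B_n}\theta^{|x_j|}Y_j .$$

Given $\mathcal F$, the $Y_j$ are independent. Each conditional law is bounded, as a measure, by a constant $C_0$ times the law of $Y$. A union bound and (20) give

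$$\mathbb P(V_n>v\mid\mathcal F)\le\epsilon_n\bar F(v)\quad(v\ge1),\qquad\epsilon_n=C\theta^{\delta n}. \tag{26}$$

First take $n=N$. Then $W_0$ is bounded by a sum of $2N+1$ conditionally independent variables. Each has conditional tail at most $\min(1,C_1\bar F)$, for a constant $C_1\ge1$. By (S3) this is a subexponential tail. So (S1) and (S2) give, for every $\eta>0$ and all $u$,

$$\mathbb P(W_0\ge u\mid\mathcal F)\le C_\eta e^{\eta N}\bar F(u). \tag{27}$$

Next fix $n$. By (S1), for each fixed $k$,

$$D_k(u):=\mathbb P\Big(Y_1+\dots+Y_k>u-2,\ \max_{i\le k}Y_i\le u\Big)=o(\bar F(u)).$$

Given $\mathcal F$ and $(Y_j)_{j\in\mathcal B_n}$, the bound (26) shows that the probability of $V_n\ge u-U_n$ is at most

$$\mathbf 1\{U_n>u-2\}+\epsilon_n\bar F(u-1-U_n).$$

Write $\bar F(u-1-U_n)$ as the probability that $U_n+Y'>u-1$, where $Y'$ is an independent copy of $Y$. Separate the cases $Y'>u$ and $Y'\le u$. On $\{N\le n\}$ this gives

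$$\mathbb P(W_0\ge u,\ \Omega_n\mid\mathcal F)\le\epsilon_n\bar F(u)+C_0^{2n}\big(D_{2n}(u)+\epsilon_nD_{2n+1}(u)\big). \tag{28}$$

Choose $\eta>0$ with $\mathbb E[Ne^{\eta N}]<\infty$. Inserting (27) and (28) into (25) yields

$$\limsup_{u\to\infty}\frac{\mathbb E[\phi(0)^2;\Omega_{2n}]}{\bar F(u)}\le C\Big(\mathbb E[Ne^{\eta N};N>n]+\theta^{4n}+\epsilon_n\Big).$$

The right side tends to zero as $n\to\infty$. This proves (23), hence (17) and Theorem 2. ∎

### 6.3 Sharpness on the Weibull scale

Let $\bar F(y)=e^{-b(y^\gamma-1)}$ for $y\ge1$. Then (5) holds if and only if $\gamma<1$.

For $\gamma<1$, hypothesis (a) is satisfied.

For $\gamma>1$, the quantity $-\log\mathbb Ee^{-t/Y}$ has order $t^{\gamma/(\gamma+1)}$. By Theorem 3, $-\log S(t)$ has the smaller order $t^{(\gamma+1)/(\gamma+3)}$, so (5) fails.

For $\gamma=1$, the test function $e^{-|r-r_1|}$ gives $\tau(y_1,y_2)\ge y_1+y_2-1$. Also,

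$$\mathbb P(Y_1+Y_2-1>u)=(1+b(u-1))\bar F(u)\qquad(u\ge1).$$

Lemma 2 with $n=2$, together with the comparison of integrals following (17), now gives $S(t)/\mathbb Ee^{-t/Y}\to\infty$.
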